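\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cc}{\mathrm{c.c.}}
\numberwithin{equation}{section}

\begin{document}
\title{The amplitude of Nikolaevskiy turbulence near onset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nikolaevskiy equation is a standard model of pattern formation with Galilean symmetry. Its steady rolls have amplitude of order $r^{1/2}$, where $r$ is the distance from the instability threshold. In large domains the rolls give way to chaos, whose amplitude was predicted by Matthews and Cox to have the anomalous order $r^{3/4}$. This article derives both exponents from the equation, uniformly in the size of the domain. We show that the largest possible mean energy per unit length is $(72+o(1))r$, the value attained by rolls. We then prove two inequalities for statistically stationary solutions, which force the amplitude to be of order $r^{3/4}$ whenever three dimensionless characteristics of the solution are nondegenerate. Solutions with these properties are constructed. That the chaotic states seen in simulations have them is not proved.
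\end{abstract}

\maketitle

\section{Introduction}
\subsection{The model}
The Nikolaevskiy equation is
\begin{equation}\label{nik}
u_t+uu_x=-\partial_x^2\bigl[r-(1+\partial_x^2)^2\bigr]u,
\end{equation}
where $r\in(0,1]$ is a parameter. It was proposed as a model of seismic waves~\cite{bn}, and it also arises in oscillatory chemical media~\cite{tanaka04}. By a \emph{solution} we mean a smooth real solution that is periodic in $x$, with some period $L$, and has spatial mean zero. The mode $e^{ikx}$ has linear growth rate
\[
\sigma(k):=k^2\bigl(r-(1-k^2)^2\bigr).
\]
For small $r$, the unstable wavenumbers form two bands of width about $\sqrt r$ around $\pm1$. Long waves are almost neutral as well.

The instability produces steady \emph{rolls}, such as $u\approx12\sqrt r\sin x$. In large domains the rolls are destabilized by the long waves~\cite{tv}, and simulations show chaos for very small $r$~\cite{tt}. Matthews and Cox~\cite{mc} predicted by a formal expansion that the chaotic state is a wave of wavenumber one, whose envelope varies over distances of order $r^{-1/2}$ and has size $r^{3/4}$.

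\subsection{Results}
Define the largest mean energy density
\[
\ce(r,L):=\sup_u\,\limsup_{T\to\infty}\frac1{TL}\int_0^T\!\!\int_0^Lu^2\,dx\,dt,
\]
where the supremum is over all solutions of period $L$. Our first result says that, to leading order, no solution has more energy than the rolls, however large the domain is.

\begin{thm}\label{energythm}
There is an absolute constant $C$ such that $\ce(r,L)\le Cr$ for all $r\in(0,1]$ and $L>0$. Moreover,
\[
\lim_{r\to0}\,\sup_{L>0}\frac{\ce(r,L)}r=72,
\]
and $\ce(r,L)/r\to72$ whenever $r\to0$ and $L\sqrt r\to\infty$.
\end{thm}

The exponent $3/4$ therefore cannot describe all solutions. To say which ones it does describe, we need some definitions. A \emph{stationary state} is a random solution on $\rr\times\rr$, with a deterministic period, whose law is invariant under translations of $t$ and $x$. We require $u$ and each of its derivatives to be bounded by a deterministic constant. Limit points of the space-time statistics of any solution are of this kind, since the equation has an absorbing ball~\cite{wittenberg}.

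The \emph{amplitude} of a stationary state is $a:=(\ee u^2)^{1/2}$, which we assume to be nonzero. Its spectral measure $S$ is given by $\ee[u(t,x)u(t,x+\ell)]=\int e^{ik\ell}\,dS(k)$. Its \emph{local intensity} is $\ci:=\phi_r*u^2$, where $\phi_r$ is the centered Gaussian density in $x$ with variance $1/r$. Put
\[
\cm:=\frac{\ee|\ci_x|}{\sqrt r\,a^2},\qquad \Pi:=\frac1{ra^2}\int\sigma_+\,dS.
\]
Both numbers are bounded by absolute constants, and are unchanged if $u$ is multiplied by a constant. The first is the relative variation of the intensity over a distance $r^{-1/2}$. The second compares the energy input from the unstable modes with the largest input possible at amplitude~$a$.

\begin{thm}\label{scalingthm}
There is $r_0>0$ with the following property. Every stationary state with $r\le r_0$ and $(\ee u^6)^{1/6}\le Ka$ satisfies
\begin{equation}\label{mainineq}
\cm^8\le C(K)\,\frac{r^{3/4}}a,\qquad \Pi^2\le C(K)\Bigl(\frac a{r^{3/4}}+r\Bigr),
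\end{equation}
where $C(K)$ depends only on $K$. In particular, consider any family of stationary states with $r\to0$ and arbitrary periods. If $K$ stays bounded, and $\cm$ and $\Pi$ stay bounded away from zero, then $a$ is of exact order $r^{3/4}$.
\end{thm}

The next result shows that such families exist. Consequently, the exponent $3/4$ cannot be improved in either inequality.

\begin{thm}\label{examplethm}
There are $\delta>0$ and a sequence of stationary states with $r\to0$, each satisfying $(\ee u^6)^{1/6}\le3a$, $\cm\ge\delta$ and $\Pi\ge\delta$.
\end{thm}

\begin{remark}
The conditions on $K$, $\cm$ and $\Pi$ say that the solution has a single amplitude scale, that its envelope fluctuates, and that its energy is not confined to neutral or stable modes. They make no assumption about the size of $u$. Some such conditions are needed. Rolls at the center of the band have $a\asymp r^{1/2}$ and $\cm\to0$, while rolls near its edge have arbitrarily small $a$ and $\Pi$. We do not prove that the chaotic states observed numerically satisfy the three conditions. The states in Theorem~\ref{examplethm} are steady.
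\end{remark}

\subsection{Review of the literature}
The instability of the rolls was analyzed by Tribelsky and Velarde~\cite{tv}, and the resulting chaos was found by Tribelsky and Tsuboi~\cite{tt}. Early simulations did not agree on the amplitude exponent; see Tanaka~\cite{tanaka05}. The computations of Wittenberg and Poon~\cite{wp} show two regimes: an unstable one of amplitude $r^{1/2}$, which contains the rolls, and an apparently attracting one of amplitude $r^{3/4}$.

The closest rigorous work is that of Wittenberg~\cite{wittenberg}, who estimated the absorbing ball of \eqref{nik} and its dependence on $r$. The resulting bound on the energy density grows with $L$. Existence and spectral instability of rolls were studied by computer-assisted methods in~\cite{kvk}. We know of no earlier bound that is uniform in $L$, and of no rigorous derivation of the exponent $3/4$.

More has been written about the fourth-order Kuramoto--Sivashinsky equation. The bounds of~\cite{go,otto,gjo,ikx} for its energy density also grow with $L$. Polylogarithmic bounds in time on the line are proved in~\cite{lkqz}, where weights built from the height function are used for the linearized equation. Goluskin and Fantuzzi~\cite{gf} give numerical evidence that its mean energy is maximized by steady states. Theorem~\ref{energythm} proves an asymptotic statement of this type for \eqref{nik}.

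Our proofs borrow several techniques. Bounding a time-averaged slope by the speed of the height function is a device used for the stochastic Burgers equation in~\cite{dgr} and for ballistic deposition in~\cite{chatterjee}. The quartic term in Lemma~\ref{difflmm} is the one behind the div-curl argument for the Burgers equation~\cite{tartar,go}. Lemma~\ref{liouvillelmm} uses the test function method of~\cite{mp}. Section~\ref{scalingsec} starts from the K\'arm\'an--Howarth--Monin identity, a variant of which is central in~\cite{gjo}. Here it is evaluated at a separation of exactly one roll.

\subsection{Open questions}
The following questions remain.
\begin{enumerate}
\item Do typical initial data lead to states with $K$ bounded and with $\cm$ and $\Pi$ bounded below?
\item Can the sixth moment be removed from Theorem~\ref{scalingthm}?
\item What is the size of the long-wave part of $u$? Simulations~\cite{wp} disagree with the formal expansion of~\cite{mc} on this point.
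\end{enumerate}
The three theorems are proved, in order, in the next three sections.

\section{Proof of Theorem \ref{energythm}}
Let $\ve:=\sqrt r$. A solution $u$ has a periodic primitive $h$ that solves the integrated form of \eqref{nik}. Put
\[
H(t,x):=h(t/\ve^2,x/\ve),\qquad U:=H_x,\qquad B:=\partial_x+\ve^2\partial_x^3.
\]
Then $U$ is a rescaling of $u/\ve$, and
\begin{equation}\label{heq}
H_t+\tfrac12U^2=-\ve^2U_x+(1+\ve^2\partial_x^2)BU.
\end{equation}
Let $\bar H$ be the spatial mean of $H$. Averaging \eqref{heq} gives
\begin{equation}\label{speed}
\limsup_{T\to\infty}\frac1{TL}\int_0^T\!\!\int_0^Lu^2\,dx\,dt=2r\,\limsup_{T\to\infty}\frac{-\bar H(T)}T.
\end{equation}
So we have to bound the speed at which $H$ descends. Equation \eqref{heq} has no maximum principle, and we use a family of weighted energies in its place.

Let $\Phi(x):=\exp(-\sqrt{1+x^2})$. Note that $|\Phi'|\le\Phi$, and that every derivative of $\Phi$ is bounded by a multiple of $\Phi$. For $z,c\in\rr$ and $\beta\in(0,1]$, define
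\[
\theta:=\beta(H-c),\qquad y:=\theta_x,\qquad\omega:=\Phi(x-z)e^{-\theta},
\]
and
\[
Z:=\int_\rr\omega\,dx,\qquad J=J(t;z,\beta,c):=\int_\rr\omega(1+y^2)\,dx.
\]
Let $N\ge1$ and $\beta_0\in(0,1]$ be constants, to be fixed later. We say that $c$ is \emph{admissible} at time $t$ if $J(t;z,\beta,c)\le N$ for all $z\in\rr$ and all $\beta\le\beta_0$. Below, $C,C_1,C_2$ denote absolute constants, and $C$ may vary from one occurrence to the next.

\begin{lmm}\label{basiclmm}
We always have $e^{-\theta(t,z)}\le C_1J$. If $c$ is admissible at time $t$ and $\beta\le\beta_0$, then for every interval $I$ of length at most one,
\begin{equation}\label{gradbd}
\int_Iy^2\,dx\le CN\bigl(1+\sup\nolimits_I\theta_+\bigr)^2.
\end{equation}
\end{lmm}
\begin{proof}
The first claim follows from $e^{-\theta(z)}\le\int_z^{z+1}e^{-\theta}(1+|y|)\,dx$. For the second, use admissibility with $z\in I$ and with $\beta/(1+\sup_I\theta_+)$ in place of $\beta$. The corresponding weight is bounded below on $I$ by an absolute constant.
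\end{proof}

The next lemma is the main estimate of this section.

\begin{lmm}\label{difflmm}
There is an absolute constant $\beta_*>0$ such that, if $c$ is admissible at time $t$ and $\beta\le\min\{\beta_0,\beta_*\}$, then
\[
\beta\,\partial_tJ\le-\frac{J^2}{16Z}-\beta\int\omega(By)^2\,dx+C_2Z+C_2\beta\ve^4N^9.
\]
\end{lmm}
\begin{proof}
Let $g:=By$. By \eqref{heq},
\[
\theta_t=-\frac{y^2}{2\beta}-\ve^2y_x+(1+\ve^2\partial_x^2)g,\qquad y_t=-\frac{yy_x}\beta-\ve^2y_{xx}+Bg.
\]
Insert these in $\partial_tJ=\int\omega\,[2yy_t-(1+y^2)\theta_t]$ and integrate by parts. The terms containing $1/\beta$ contribute
\begin{equation}\label{quartic}
\frac1\beta\int\Bigl[\frac\omega2(y^2+y^4)+\frac23\omega_xy^3\Bigr]\le\frac1\beta\int\omega\Bigl[-\frac{y^4}6+\frac{2|y|^3}3+\frac{y^2}2\Bigr].
\end{equation}
The other terms contribute
\begin{equation}\label{linear}
\ve^2\int y_x\bigl[\omega(1+y^2)+2(\omega y)_x\bigr]-\int g\bigl[(1+\ve^2\partial_x^2)(\omega(1+y^2))+2B(\omega y)\bigr].
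\end{equation}
By the product rule, the last bracket equals $\omega(2g+Q)$, where
\[
|Q|\le C(1+y^2)+C\ve^2\bigl(y^4+y_x^2+(1+|y|)|y_{xx}|\bigr).
\]
So, by Young's inequality, \eqref{linear} is at most
\begin{equation}\label{linear2}
-\frac32\int\omega g^2+C\int\omega(1+y^4+R),\quad R:=\ve^4\bigl(y_{xx}^2+y^2y_{xx}^2+y_x^4+y^8\bigr).
\end{equation}

Take a small $\delta>0$. Partition $\rr$ into consecutive intervals $I$ whose lengths $\ell$ satisfy
\[
\ell\le\delta\ve,\qquad\alpha:=\Bigl(\ell\int_Iy^2\Bigr)^{1/2}\le\delta,
\]
with equality in at least one of the two. The oscillation of $\theta$ on $I$ is at most $\alpha$, so $\omega$ varies by a bounded factor on $I$. For $I=[x_0,x_0+\ell]$, let $Y(\xi):=\ell y(x_0+\ell\xi)$ on $[0,1]$. Then $\|Y\|_2=\alpha$ and
\[
\gamma^2:=\|Y'''+(\ell/\ve)^2Y'\|_2^2=\ve^{-4}\ell^7\int_Ig^2.
\]
By interpolation, $\|Y\|_{H^j}\le C\alpha^{1-j/3}(\alpha+\gamma)^{j/3}$ for $0\le j\le3$. Since $H^1\subset L^\infty$ and $\alpha\le1$, this gives
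\[
\int_0^1(Y'')^2\le C(\alpha+\gamma)^2,\quad\int_0^1\bigl[Y^2(Y'')^2+(Y')^4+Y^8\bigr]\le C\alpha^2(\alpha+\gamma)^2.
\]
Undoing the change of variables, we get
\[
\int_IR\le C\delta^2\int_Ig^2+C\ve^4(\ell^{-5}\alpha^2+\ell^{-7}\alpha^4).
\]
If $\ell=\delta\ve$, the last term is at most $C\delta^{-4}\int_I(1+y^4)$. Otherwise $\alpha=\delta$, and \eqref{gradbd} shows that $\ell^{-1}\le C\delta^{-2}N(1+\theta_+)^2$ throughout $I$. In this case the last term is at most
\[
C\ve^4\int_I\ell^{-8}\le C\delta^{-16}\ve^4N^8\int_I(1+\theta_+)^{16}.
\]
Note also that $\int\omega(1+\theta_+)^{16}\le Z+C\le CN$. Multiply by the weight, sum over $I$, and fix $\delta$ to be a small absolute constant. We find that \eqref{linear2} is at most
\[
-\int\omega g^2+C\int\omega(1+y^4)+C\ve^4N^9.
\]
Add \eqref{quartic} and multiply by $\beta$. If $\beta$ is small enough, the resulting polynomial in $|y|$ is at most $C-(1+y^2)^2/16$. The lemma follows because $\int\omega(1+y^2)^2\ge J^2/Z$.
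\end{proof}

Let $Z_0:=e\int\Phi$. Fix $N>Z_0$ so that $N^2/(16Z_0)\ge C_2Z_0+1$, and then fix $\beta_0\le\beta_*$ so that $C_2\beta_0N^9\le1$. Let $c(t)$ be the largest admissible number at time~$t$.

\begin{lmm}\label{levellmm}
The function $c(t)$ is finite and locally Lipschitz, and $H\ge c(t)-C$. For almost every $t$ we have $c'(t)\ge-C$, and also $c'(t)\ge0$ if $\min_xH(t,x)\ge c(t)$.
\end{lmm}
\begin{proof}
Since $J$ is proportional to $e^{\beta c}$,
\[
c(t)=\inf_{z\in\rr,\ \beta\le\beta_0}\frac1\beta\log\frac N{J(t;z,\beta,0)}.
\]
The function being minimized is smooth and is periodic in $z$. It tends to infinity as $\beta\to0$, locally uniformly in $t$, because $J\to\int\Phi<N$. So the infimum is attained, and $c(t)$ is locally Lipschitz. Lemma~\ref{basiclmm} with $\beta=\beta_0$ gives $H\ge c(t)-C$.

Suppose that $c'(t)$ exists. Take a minimizing pair $(z,\beta)$ and put $c=c(t)$. Then $J=N$ and $c'(t)=-\partial_tJ/(\beta N)$. If $\theta\ge-1$ everywhere, then $Z\le Z_0$, and so $\partial_tJ\le0$ by Lemma~\ref{difflmm} and our choice of constants. This covers the case $\min H\ge c(t)$. Otherwise $1<\beta(c(t)-\min H)\le C\beta$. Then $\beta$ is bounded below, and Lemma~\ref{difflmm} gives $c'(t)\ge-C$.
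\end{proof}

Lemma~\ref{levellmm} and \eqref{speed} prove that $\ce(r,L)\le Cr$. To identify the constant, we look at $H$ near its lowest point. Let $\mathbb H:=(-\infty,0)\times\rr$.

\begin{lmm}\label{extractlmm}
Suppose that $\limsup_{r\to0}\sup_L\ce(r,L)/r>72$. Then there are $V>36$, $\ve_n\to0$, and solutions $H_n$ of \eqref{heq} on $[-n,0]\times\rr$ with $\ve=\ve_n$, such that
\begin{equation}\label{lower}
H_n(t,x)\ge V|t|-C.
\end{equation}
Moreover, on each bounded subset of $\mathbb H$, the sequence $H_n$ is bounded in $L^\infty$, $U_n$ is bounded in $L^\infty_tL^2_x$, and $BU_n$ is bounded in $L^2$.
\end{lmm}
\begin{proof}
By \eqref{speed} and Lemma~\ref{levellmm}, there are $V>36$ and solutions with $\ve_n\to0$ for which $c(t)+Vt$ is unbounded below. For the $n$th solution, let $t_0$ be the first time at which $c(t)+Vt$ reaches some value below its minimum on $[0,n]$. Then $c(t)\ge c(t_0)+V(t_0-t)$ for $t\le t_0$. So $c'<0$ on a set of positive measure in every left neighborhood of $t_0$. By Lemma~\ref{levellmm} and continuity, $\min_xH(t_0,x)\le c(t_0)$.

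Translate $t$, $x$ and $H$ so that $t_0=0$, $c(0)=0$ and $H(0,0)\le0$. Then \eqref{lower} holds, and $0$ is admissible at all times in $[-n,0]$. Let $J(t):=J(t;0,\beta_0,0)$. By Lemmas~\ref{basiclmm} and~\ref{difflmm},
\begin{equation}\label{gronwall}
J\le N,\qquad J(0)\ge1/C_1,\qquad J'+\int\omega(By)^2\le CJ+C\ve_n^4.
\end{equation}
Fix $T$. By Gronwall's inequality, for large $n$, $J$ is bounded below on $[-T,0]$ by a positive number depending only on $T$.

Fix $t\in[-T,0]$ and let $s:=1+\theta_+$. By \eqref{gradbd}, the oscillation of $s$ on an interval $I$ of length at most one is at most $C|I|^{1/2}\sup_Is$. Hence $s(x)\le Ce^{C|x-x'|}s(x')$ for all $x,x'$. Using \eqref{gradbd} again, together with $\theta\ge-C$, we get
\[
J(t)\le C\sum_{j\in\zz}e^{-|j|}s(j)^2e^{-s(j)/C}.
\]
The right side tends to zero as $s(0)\to\infty$. So $s(0)$ is bounded in terms of $T$, and therefore $s$ is locally bounded. The three claimed bounds now follow from \eqref{lower}, \eqref{gradbd} and the time integral of \eqref{gronwall}.
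\end{proof}

We now pass to the limit. In the next lemma, $f$ is the mean flow and $m$ is the intensity of the rolls. In its statement and proof, all norms and limits are local in $\mathbb H$, and constants may depend on the compact set.

\begin{lmm}\label{limitlmm}
Along a subsequence, $H_n$ converges weakly to a function $H\in L^\infty$. Let $f:=H_x$. Then $f\in L^6$ and $f_x\in L^2$, and there is $m\ge0$, with $m\in L^3$ and $m_x\in L^{3/2}$, such that
\begin{gather}
H_t+\tfrac12f^2+m=f_x,\label{lim1}\\
mf_x=0,\label{lim2}\\
m_t+fm_x\le4m_{xx}+\tfrac1{18}m(36-m)\label{lim3}
\end{gather}
in the sense of distributions.
\end{lmm}
\begin{proof}
We drop the index $n$ where possible, and pass to subsequences without comment. Let $G:=BU$ and $\chi:=e^{ix/\ve}$.

\emph{Step 1: Decomposition.} Interpolation on intervals of length $\ve$ shows that $\ve U_x$ and $\ve^2U_{xx}$ are bounded in $L^2$. Define
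\[
f^\circ:=U+\ve^2U_{xx},\qquad A^\circ:=-\tfrac12(\ve^2U_{xx}+i\ve U_x)\bar\chi.
\]
Writing $\cc$ for the complex conjugate of the preceding term, we have
\begin{equation}\label{decomp}
\begin{gathered}
U=f^\circ+A^\circ\chi+\cc,\qquad\ve U_x=iA^\circ\chi+\cc,\\
f^\circ_x=G,\qquad A^\circ_x=-\tfrac12G\bar\chi.
\end{gathered}
\end{equation}
The symbol of $B$ has modulus at least $\frac12\operatorname{dist}(k,\{0,\pm1/\ve\})$. So the Cauchy--Schwarz inequality in Fourier space gives $\|v\|_\infty^2\le C(\lambda\|v\|_2^2+\lambda^{-1}\|Bv\|_2^2)$ for all $v\in C_c^\infty(\rr)$ and $\lambda>0$. Optimizing in $\lambda$, we get $\|v\|_6^6\le C\|v\|_2^4\|Bv\|_2^2$. Applying this to $U$ times a cutoff shows that $U$ is bounded in $L^6$.

Choose a real $\rho\in C_c^\infty(\rr)$ with $\int\rho(\xi)e^{ij\xi}d\xi=1_{\{j=0\}}$ for $j\in\zz$. For example, mollify the uniform density on $[-\pi,\pi]$. Let $\rho_\ve:=\ve^{-1}\rho(\cdot/\ve)$, and define
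\[
[v]_j:=\rho_\ve*(v\chi^{-j}).
\]
The maps $v\mapsto(\ve\partial_x)^l[v]_j$ are bounded on every $L^p$, uniformly in $\ve$. Also,
\begin{equation}\label{avg}
\begin{gathered}
[\ve v_x]_j=(ij+\ve\partial_x)[v]_j,\\
\bigl\|[v]_j-1_{\{j=0\}}v\bigr\|_p+\ve\bigl\|\partial_x[v]_j\bigr\|_p\le C\ve\|v_x\|_p.
\end{gathered}
\end{equation}
Put $f_n:=[U]_0$ and $A:=[U]_1$. These are bounded in $L^6$. By \eqref{decomp} and \eqref{avg}, their $x$-derivatives are bounded in $L^2$, and $f_n-f^\circ$, $A-A^\circ$ and $[U]_2$ are $O(\ve)$ in $L^2$. Consequently,
\begin{equation}\label{expand}
U-(f_n+A\chi+\cc)\to0\ \text{ and }\ [U]_2\to0\quad\text{in $L^p$ for all $p<6$.}
\end{equation}
Let $P$ be a monomial of degree at most four in $f_n,A,\bar A$. Then $P_x$ is bounded in $L^1$, so $P\chi^j\to0$ in $L^1_tW^{-1,1}_x$ for $j\ne0$. If $P$ has degree two, then $P$ is bounded in $L^3$ and $P_x$ is bounded in $L^{3/2}$. Thus \eqref{avg}, \eqref{expand} and interpolation give
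\begin{equation}\label{squares}
[U^2]_1-2f_nA\to0\ \text{ and }\ [U^2]_2-A^2\to0\quad\text{in }L^2.
\end{equation}

\emph{Step 2: Compactness.} Let $\varphi$ be a test function of $x$. The product rule gives
\[
B(\varphi U)=\varphi G+\varphi_x(U+3\ve^2U_{xx})+O(\ve)\quad\text{in }L^2,
\]
and \eqref{decomp} gives $G(U+3\ve^2U_{xx})=(\frac12(f^\circ)^2+4|A^\circ|^2)_x$. Differentiating \eqref{heq} and testing with $\varphi U$, we obtain
\begin{equation}\label{localenergy}
\begin{split}
\frac d{dt}\int\frac{\varphi U^2}2&=\int\frac{\varphi_xU^3}3+\int\varphi(\ve^2U_x^2-G^2)\\
&\qquad+\int\varphi_{xx}\Bigl(\frac{(f^\circ)^2}2+4|A^\circ|^2\Bigr)+O(\ve),
\end{split}
\end{equation}
with the error measured in $L^1_t$. Thus $\int\varphi U^2dx$ is bounded in $W^{1,1}_t$. So is $\int\varphi U\,dx$, by \eqref{heq}. By Step 1, it follows that $\int\varphi f_n\,dx$ and $\int\varphi(f_n^2+2|A|^2)\,dx$ are precompact in $L^1_t$. The $x$-derivatives of $f_n$ and $f_n^2+2|A|^2$ are bounded in $L^1$, so these functions are uniformly approximated in $L^1$ by their local averages in $x$. Hence they are precompact in $L^1$.

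We may therefore assume that $f_n\to f$ in $L^p$ for $p<6$, and that $|A|^2\to m$ in $L^p$ for $p<3$. The limits have the stated regularity. In the sense of distributions,
\begin{equation}\label{weaklimits}
\begin{gathered}
U\to f,\qquad U^2\to f^2+2m,\qquad U^3\to f^3+6fm,\\
\ve^2U_x^2\to2m,\qquad G\to f_x.
\end{gathered}
\end{equation}
Passing to the limit in \eqref{heq} gives \eqref{lim1}.

\emph{Step 3: The mean flow cannot stretch the rolls.} Differentiate \eqref{heq} in $x$ and apply $\ve[\,\cdot\,]_j$. By \eqref{avg} and \eqref{squares}, $\ve A_t$ is bounded in $L^2$, and
\begin{align}
\ve A_t&=-if_nA+\ve\partial_xR_1+o(1),\label{mode1}\\
\ve\partial_t[U]_2&=-iA^2-6i[G]_2+\ve\partial_xR_2+o(1).\label{mode2}
\end{align}
Here $R_1$ and $R_2$ are bounded in $L^2$, and the errors tend to zero in $L^2$.

Fix $\ell>0$ and let $\Gamma(t,x):=A(t,x+\ell)\bar A(t,x)$. This is bounded in $L^3$; let $\Gamma_\ell$ be a weak limit. Compute $\ve\Gamma_t$ from \eqref{mode1}. The terms involving $R_1$ tend to zero as distributions, by an integration by parts, and so does $\ve\Gamma_t$. Therefore
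\[
(f(t,x+\ell)-f(t,x))\,\Gamma_\ell(t,x)=0\quad\text{a.e.}
\]
The bound on $A_x$ gives $\|\Gamma_\ell-m\|_1\le C\ell$. Divide by $\ell$, and let $\ell\to0$ along a sequence for which both factors converge almost everywhere. This proves \eqref{lim2}.

\emph{Step 4: Dissipation by the second harmonic.} Multiply \eqref{mode2} by $\varphi\bar A^2$, where $\varphi$ is now a real test function on $\mathbb H$, and integrate. The left side tends to zero after an integration by parts, because $[U]_2\to0$ in $L^3$, $A$ is bounded in $L^6$, and $\ve A_t$ is bounded in $L^2$. The term with $R_2$ tends to zero because $\ve A_x\to0$ in $L^3$. Hence
\[
\iint\varphi\bar A^2[G]_2\to-\frac16\iint\varphi m^2.
\]
Convolving $\varphi\bar A^2$ with $\rho_\ve(-\,\cdot)$ changes it by $o(1)$ in $L^2$, so $[G]_2$ may be replaced here by $G\chi^{-2}$. Let $\Psi:=A^2\chi^2+\cc$, which is bounded in $L^2$. We have shown that $G\Psi\to-m^2/3$ as distributions, and Step 1 gives $\Psi\to0$ and $\Psi^2\to2m^2$. Expanding $\iint\varphi(G-f_x+\Psi/6)^2\ge0$ for $\varphi\ge0$, we get
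\[
\liminf\iint\varphi G^2\ge\iint\varphi\Bigl(f_x^2+\frac{m^2}{18}\Bigr).
\]
Together with \eqref{localenergy} and \eqref{weaklimits}, this yields
\[
\Bigl(\frac{f^2}2+m\Bigr)_t+\Bigl(\frac{f^3}3+2fm\Bigr)_x\le\Bigl(\frac{f^2}2+4m\Bigr)_{xx}+2m-f_x^2-\frac{m^2}{18}.
\]
By \eqref{lim1}, $f_t+ff_x+m_x=f_{xx}$. Since $f\in L^2_tH^1_x$ and $f_t\in L^2_tH^{-1}_x$, we may multiply this equation by $f$. Subtracting the result from the last display and using \eqref{lim2} gives \eqref{lim3}.
\end{proof}

The limit is defined for all negative times. This forces $m$ to lie below the saturation value in \eqref{lim3}.

\begin{lmm}\label{liouvillelmm}
We have $m\le36$ almost everywhere in $\mathbb H$.
\end{lmm}
\begin{proof}
Let $q:=(m-36)_+$. The terms $fm_x$ and $m(36-m)$ are locally integrable, so Kato's inequality for the heat operator applies to \eqref{lim3}. Since $qf_x=0$, it gives
\[
q_t+(fq)_x-4q_{xx}\le-\tfrac1{18}mq.
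\]
Let $w:=e^{-H/36}$, which is bounded by \eqref{lower}. The derivatives $w_t$, $w_x$ and $w_{xx}$ are locally in $L^2$, so we may test with $\psi w$, where $0\le\psi\in C_c^\infty(\mathbb H)$. Using \eqref{lim1} and $qf_x=0$, we get
\[
\frac1{18}\iint\psi wmq\le\iint qw\Bigl[\psi_t+4\psi_{xx}+\frac79f\psi_x+\psi\Bigl(\frac m{36}-\frac{7f^2}{648}\Bigr)\Bigr].
\]
Since $m\ge q$, completing the square in $f$ shows that
\[
\frac1{36}\iint\psi wq^2\le\iint qw\bigl[\psi_t+4\psi_{xx}+C\psi_x^2/\psi\bigr].
\]
Take $\psi=\eta(t)\zeta(t/R^2,x/R)^4$. Here $\eta$ is smooth, nonincreasing, $[0,1]$-valued and zero near $t=0$, and $\zeta\ge0$ is a cutoff that equals one near the origin. The bracket is at most $CR^{-2}\sqrt\psi$, and the support of $\psi$ has area at most $CR^3$. By the Cauchy--Schwarz inequality, $\iint\psi wq^2\le C/R$. Letting $R\to\infty$ gives $q=0$.
\end{proof}

We can now complete the proof of Theorem~\ref{energythm}. Suppose that the hypothesis of Lemma~\ref{extractlmm} holds, and let $W:=e^{-H/2}$. By \eqref{lim1} and Lemma~\ref{liouvillelmm},
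\[
W_t-W_{xx}=\tfrac12mW\le18W.
\]
So $e^{-18t}W$ is a subsolution of the heat equation on $\mathbb H$. By \eqref{lower}, it is at most $Ce^{(V/2-18)t}$, which tends to zero as $t\to-\infty$. The maximum principle for bounded subsolutions gives $W=0$. This is impossible, since $H$ is locally bounded. Hence $\limsup_{r\to0}\sup_L\ce(r,L)/r\le72$.

For the lower bound, we recall the usual construction of rolls (cf.~\cite{tv,kvk}). Seek a steady solution $u(x)=sv(kx)$, where $v=\sin\xi+\tilde v(\xi)$ and $\tilde v$ is an odd $2\pi$-periodic $H^6$ function orthogonal to $\sin\xi$. The equation becomes
\[
\sigma(-ik\partial_\xi)v=skvv'.
\]
At $(s,k,r,\tilde v)=(0,1,0,0)$, its linearization in $(r,\tilde v)$ is invertible. So it has a smooth family of solutions $r(s,k)$, $\tilde v(s,k)$, with $r(0,k)=(1-k^2)^2$ and $\tilde v(0,k)=0$. Let $(s,k)\to(0,1)$. Since $\sigma(2k)\to-36$, the coefficient of $\sin2\xi$ in $\tilde v$ is $-(1+o(1))s/72$. The $\sin\xi$ component of the equation then gives
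\[
r(s,k)=(1-k^2)^2+(1+o(1))\frac{s^2}{144}.
\]
If $r\to0$ and $L\sqrt r\to\infty$, we can choose $k\in(2\pi/L)\zz$ with $(1-k^2)^2=o(r)$. By the intermediate value theorem, $r(s,k)=r$ for some $s$ with $s^2=(144+o(1))r$. This roll has mean energy $(72+o(1))r$, which finishes the proof.

\section{Proof of Theorem \ref{scalingthm}}\label{scalingsec}
We return to the original variables. As before $\ve=\sqrt r$, but now
\[
B:=\partial_x+\partial_x^3,\qquad b(k):=k(1-k^2),\qquad\text{so that}\quad\sigma=rk^2-b^2.
\]
For a stationary field $X$, let $\|X\|_p:=(\ee|X(0,0)|^p)^{1/p}$. The expectation of any derivative of a stationary field is zero. Fourier multipliers with integrable kernels are bounded in each of these norms, and applying a multiplier $\chi$ to $u$ gives a field with second moment $\int|\chi|^2dS$.

We write $\lesssim$ for inequality up to a factor depending only on $K$, and we take $r_0$ to be a small absolute constant. By Theorem~\ref{energythm} and the reverse Fatou lemma, $a\lesssim\ve$. Define
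\[
d(t,x):=u(t,x+2\pi)-u(t,x),\qquad D:=\|Bd\|_2,\qquad F^2:=\int_{|k|\le1/4}k^2\,dS.
\]
Thus $F$ measures the gradient of the mean flow. The increment $d$ vanishes on constants and on every harmonic of a $2\pi$-periodic roll. This is why the following identities are useful.

\begin{lmm}\label{khmlmm}
We have $\int\sigma\,dS=0$, and
\begin{align}
\ee d^3&=-12\int\sigma(k)\frac{\sin2\pi k}k\,dS,\label{khm1}\\
\ee[u_xd^2]&=8\int\sigma(k)\sin^2\pi k\,dS=2r\|d_x\|_2^2-2D^2.\label{khm2}
\end{align}
\end{lmm}
\begin{proof}
Let $u^\ell:=u(t,x+\ell)$. Since $\ee(u^\ell-u)^3=3\ee[u^2u^\ell-u(u^\ell)^2]$, equation \eqref{nik} gives
\[
0=\partial_t\ee[uu^\ell]=2\int\sigma(k)\cos k\ell\,dS+\frac16\partial_\ell\ee(u^\ell-u)^3.
\]
Taking $\ell=0$ gives $\int\sigma\,dS=0$, and integrating over $[0,2\pi]$ gives \eqref{khm1}. For \eqref{khm2}, take $\ell=2\pi$. There the derivative in the last term equals $3\ee[d^2(u_x+d_x)]=3\ee[d^2u_x]$.
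\end{proof}

We need some preliminary bounds. Let $\Omega:=\{k:||k|-1|\ge1/8\}$.

\begin{lmm}\label{prelimlmm}
We have
\begin{gather}
\|u_x\|_2+\|u_{xx}\|_2\lesssim a,\qquad\|Bu\|_2+\|d\|_2+\|d_x\|_2+D\lesssim\ve a,\label{pre1}\\
\int_\Omega(k^2+b^2)\,dS\lesssim a^4,\label{pre2}\\
\|d\|_3^2\lesssim aD.\label{pre3}
\end{gather}
\end{lmm}
\begin{proof}
By Lemma~\ref{khmlmm}, $\int b^2dS=r\int k^2dS$. Since $k^2\le4+b^2$, this gives $\int b^2dS\lesssim ra^2$. The rest of \eqref{pre1} follows from $k^4\lesssim1+b^2$ and $(1+|k|)|\sin\pi k|\lesssim|b|$.

Let $\chi$ be a smooth even multiplier with values in $[0,1]$, equal to one on $\Omega$ and to zero within distance $1/16$ of $\pm1$. On its support, $-\sigma\gtrsim k^2+b^2$. Since $\partial_t\ee(\chi u)^2=0$,
\[
-\int\chi^2\sigma\,dS=\frac12\ee[(\chi^2u)_x\,u^2]\lesssim a^2\Bigl(\int\chi^2k^2\,dS\Bigr)^{1/2}.
\]
This proves \eqref{pre2}.

Finally, let $d^-:=d(t,x-2\pi)$. Since $|\sin\pi k|\lesssim|b|$, we have $\|d-d^-\|_2\lesssim D$. By translation invariance and H\"older's inequality,
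\[
\ee|d|^3=\ee\bigl[u\,(|d^-|d^--|d|d)\bigr]\lesssim\|u\|_6\|d\|_3\|d-d^-\|_2,
\]
which gives \eqref{pre3}.
\end{proof}

Inserting these bounds in Lemma~\ref{khmlmm} gives a closed system of inequalities for $F$ and $D$.

\begin{lmm}\label{closedlmm}
We have
\begin{align}
F^2&\lesssim\ve^3a^2+\ve aD,\label{cl1}\\
|\ee[u_xd^2]|&\lesssim a^{3/2}D^{1/2}F+\ve^{1/2}a^2D,\label{cl2}\\
D&\lesssim\ve^2a+aF^{2/3}+\ve^{1/2}a^2.\label{cl3}
\end{align}
\end{lmm}
\begin{proof}
For $|k|\le1/4$ we have $-\sigma(k)k^{-1}\sin2\pi k\gtrsim k^2$. For $|k|>1/4$, the modulus of the same function is $\lesssim(r+b^2)|\sin\pi k|$. So \eqref{khm1} and the Cauchy--Schwarz inequality give
\[
F^2\lesssim\|d\|_3^3+ra\|d\|_2+\|Bu\|_2D.
\]
By Lemma~\ref{prelimlmm}, $\|d\|_3^3\lesssim(aD)^{3/2}\lesssim\ve^{1/2}a^2D\lesssim\ve aD$. Together with \eqref{pre1}, this proves \eqref{cl1}.

Next, write $d=d_1+d_2$, where $d_1$ is obtained from $d$ by a smooth even multiplier that equals one off $\Omega$ and is supported within distance $1/4$ of $\pm1$. Then $\|d_1\|_3+\|\partial_xd_1\|_3\lesssim\|d\|_3$. Since $1+k^2\lesssim b^2$ on $\Omega\cap\{|k|>1/4\}$, we also have $\|d_2\|_2+\|\partial_xd_2\|_2\lesssim F+D$. Therefore
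\[
\bigl|\ee[u_x(d^2-d_1^2)]\bigr|=2\bigl|\ee[u(d\,\partial_xd_2+d_2\,\partial_xd_1)]\bigr|\lesssim a(aD)^{1/2}(F+D).
\]
The spectrum of $d_1^2$ lies in $\{|k|\le1/2\}\cup\{3/2\le|k|\le5/2\}$. Let $v$ be obtained from $u_x$ by a smooth even multiplier that equals one on this set and has compact support in $\Omega$. Then $\|v\|_6\lesssim a$, and $\|v\|_2\lesssim a^2$ by \eqref{pre2}. So $\|v\|_3\lesssim a^{3/2}$, and
\[
|\ee[u_xd_1^2]|=|\ee[vd_1^2]|\lesssim a^{5/2}D.
\]
Since $a\lesssim\ve$ and $D\lesssim\ve a$, the last two displays imply \eqref{cl2}.

By \eqref{khm2} and \eqref{pre1}, $D^2\lesssim\ve^4a^2+|\ee[u_xd^2]|$. Combining this with \eqref{cl2} gives \eqref{cl3}.
\end{proof}

We now prove the first inequality in \eqref{mainineq}. Since $\cm\lesssim1$, we may assume that $a\ge\ve^{3/2}$. Then \eqref{cl1} and \eqref{cl3} give $F^2\lesssim\ve^{3/2}a^3+\ve a^2F^{2/3}$, and so
\begin{equation}\label{fstar}
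F\lesssim F_*:=\ve^{3/4}a^{3/2}\le a^2.
\end{equation}
It remains to show that a modulated intensity drives a mean flow. Let $f:=\phi_r*u$. Splitting the spectrum at $|k|=1/4$ and using \eqref{fstar}, we get $\|\partial_x^jf\|_2\lesssim\ve^{j-1}F_*$ for $1\le j\le7$. Applying $\phi_r'*$ to \eqref{nik} therefore gives
\begin{equation}\label{meanflow}
\|\ci_{xx}+2f_{xt}\|_2\lesssim\ve^2F_*.
\end{equation}
On the other hand, the intensity changes slowly. With $\psi:=\phi_r''$, we have
\[
\tfrac12\ci_{xxt}(t,0)=\int\Bigl[\tfrac13\psi_xu^3+r(\psi u)_xu_x-B(\psi u)\,Bu\Bigr]dx.
\]
Since $\int|\psi^{(j)}|\lesssim\ve^{2+j}$ and $\ee|u|^3\lesssim\ve a^2$, the bounds \eqref{pre1} give $\|\ci_{xxt}\|_1\lesssim\ve^4a^2$. Compare $\ci_{xx}$ with its average over a time interval of length $\tau$, and use \eqref{meanflow} to bound that average. We obtain
\[
\|\ci_{xx}\|_1\lesssim\tau\ve^4a^2+\frac{F_*}\tau+\ve^2F_*.
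\]
The choice $\tau=F_*^{1/2}/(\ve^2a)$ gives $\|\ci_{xx}\|_1\lesssim\ve^2aF_*^{1/2}$. By Taylor's formula, $\|\ci_x\|_1\le2a^2/\ell+\ell\|\ci_{xx}\|_1$ for every $\ell>0$. Optimizing in $\ell$, we conclude that
\[
\|\ci_x\|_1\lesssim\ve a^{3/2}F_*^{1/4}=\ve a^2(\ve^{3/2}/a)^{1/8},
\]
as required.

For the second inequality, since $\Pi\lesssim1$, we may assume that $a\le\ve^{3/2}$. By \eqref{pre2}, $F\lesssim a^2$. So \eqref{cl3} gives $D\lesssim\ve^2a$, and \eqref{cl2} gives $|\ee[u_xd^2]|\lesssim\ve^{5/2}a^3$. Define
\[
q(k):=\sigma(k)\bigl(\pi^2r-4\sin^2\pi k\bigr).
\]
By Lemma~\ref{khmlmm}, $\int q\,dS=-\frac12\ee[u_xd^2]$. We bound $q$ from below in terms of $\kappa:=|k|-1$. If $|\kappa|\le\ve$, the second factor is $\pi^2\sigma(k)+O(\ve^3)$, and so $q\ge\sigma^2-Cr^3$. If $\ve\le|\kappa|\le1/8$, both factors are negative. On $\Omega$ we have $\sigma\le0$, and so $q\ge\pi^2r\sigma\ge-\pi^2rb^2$. Using \eqref{pre2}, we get
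\[
\int\sigma_+^2\,dS\lesssim\ve^{5/2}a^3+r^3a^2+ra^4\lesssim r^2a^2\Bigl(\frac a{\ve^{3/2}}+r\Bigr).
\]
The left side is at least $r^2a^2\Pi^2$ by the Cauchy--Schwarz inequality. This proves Theorem~\ref{scalingthm}.

\section{Proof of Theorem \ref{examplethm}}
We construct steady solutions in which two adjacent Fourier modes, one near each edge of the unstable band, beat against each other. Let $n$ be a large integer. In this section, constants are absolute and $o(1)$ refers to $n\to\infty$. The period will be $2\pi/p$, and the two modes will be $k_-:=np$ and $k_+:=(n+1)p$. Call an index $j\ge1$ \emph{near} if $|j-n|\le n/4$, and \emph{far} otherwise.

\begin{lmm}\label{paramlmm}
For large $n$, there are continuous functions $p$ and $r$ of $\tau=(\tau_-,\tau_+)\in[-\frac1{10},\frac1{10}]^2$ such that
\[
\sigma(k_\pm)=k_\pm^2\tau_\pm n^{-2},\qquad np=1+o(1),\qquad\tfrac12\le n^2r\le2.
\]
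For $j\ne n,n+1$, the ratio $jp/|\sigma(jp)|$ is at most $Cn^2$ if $j$ is near, and at most $Cn$ if $j$ is far.
\end{lmm}
\begin{proof}
We need $r-(1-k_\pm^2)^2=\tau_\pm n^{-2}$. Subtracting the two equations gives
\[
(k_+^2-k_-^2)(2-k_-^2-k_+^2)=(\tau_+-\tau_-)n^{-2}.
\]
This is a quadratic equation for $p^2$. Take its larger root, for which $np=1+o(1)$, and define $r$ by either equation. Then $k_+^2-k_-^2=(2+o(1))/n$, and both $n(1-k_-^2)$ and $n(k_+^2-1)$ lie in $[0.9,1.1]$. This gives the bounds on $r$. For every other $k=jp$ we have $|1-k^2|\ge2/n$, and hence $|\sigma(k)|\ge\frac12k^2(1-k^2)^2$. The last claim follows.
\end{proof}

For $u=\sum_{j\ge1}u_j\sin jpx$, define
\[
\|u\|:=n^{3/2}\sum_{j\text{ near}}|u_j|+n^2\sum_{j\text{ far}}|u_j|.
\]
Let $Q(u,v)$ be the sine series with coefficients
\[
Q(u,v)_j:=\frac{((uv)_x)_j}{2\sigma(jp)}\quad\text{for }j\ne n,n+1,
\]
and with zero coefficients at $n$ and $n+1$.

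\begin{lmm}\label{bilinearlmm}
We have $\|Q(u,v)\|\le C\|u\|\|v\|$. For $j=n,n+1$, we have $|((uv)_x)_j|\le Cn^{-7/2}\|u\|\|v\|$.
\end{lmm}
\begin{proof}
The cosine coefficients of $uv$ have absolute sum at most $n^{-3}\|u\|\|v\|$. The sum or difference of two near indices is never near. So the near coefficients of $uv$ have absolute sum at most $Cn^{-7/2}\|u\|\|v\|$. Both claims now follow from Lemma~\ref{paramlmm}.
\end{proof}

Let $s>0$ be a small absolute constant, and put
\[
\alpha:=sn^{-3/2},\qquad u^0:=\alpha(\sin k_-x+\sin k_+x),
\]
so that $\|u^0\|=2s$. By Lemma~\ref{bilinearlmm} and the contraction principle, the equation $u=u^0+Q(u,u)$ has a solution whose coefficients depend continuously on $\tau$, with
\begin{equation}\label{approx}
\|u-u^0\|\le Cs^2,\qquad\|u-u^0-Q(u^0,u^0)\|\le Cs^3.
\end{equation}
This $u$ is a steady solution of \eqref{nik} if the two remaining Fourier components of the equation hold, that is, if
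\[
\tau_-=\frac{n^2(uu_x)_n}{k_-^2\alpha},\qquad\tau_+=\frac{n^2(uu_x)_{n+1}}{k_+^2\alpha}.
\]
The right sides are continuous in $\tau$, and are $O(s)$ by Lemma~\ref{bilinearlmm}. So for small $s$, Brouwer's theorem provides such a $\tau$. The solution is smooth by elliptic regularity. Translating it by a uniform random point of a period gives a stationary state, with $r\asymp n^{-2}$.

We check the three conditions. By \eqref{approx}, $|u-u^0|\le Cs\alpha$ everywhere. So $a=(1+O(s))\alpha$ and $|u|\le3a$. Moreover,
\[
\ci_x=-\alpha^2p\,e^{-p^2/(2r)}\sin px+(O(s)+o(1))\sqrt r\,\alpha^2,
\]
up to the random translation. Since $p\asymp\sqrt r$, it follows that $\cm$ is bounded below when $s$ is small.

Lastly, $Q(u^0,u^0)$ consists of the term $(1+o(1))\frac{\alpha^2}{2p}\sin px$ and three terms of size $O(n^{-3})$, with indices $2n$, $2n+1$ and $2n+2$. Since a product of two near modes does not contribute to the index $n+1$, \eqref{approx} gives
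\[
(uu_x)_{n+1}=\frac{\alpha^3}{4p}+(O(s^4)+o(1))n^{-7/2}.
\]
The left side equals $\sigma(k_+)\alpha$. Thus $\sigma(k_+)\ge s^2n^{-2}/8$ for small $s$ and large $n$. The measure $S$ gives mass $\alpha^2/2$ to $\{k_+,-k_+\}$, so $\Pi\ge s^2/C$. This completes the proof of Theorem~\ref{examplethm}.

\begin{thebibliography}{99}
\bibitem{bn} I.~A. Beresnev and V.~N. Nikolaevskiy. A model for nonlinear seismic waves in a medium with instability. \emph{Physica D}, 66:1--6, 1993.
\bibitem{chatterjee} S.~Chatterjee. Existence of stationary ballistic deposition on the infinite lattice. arXiv:2110.10294, 2021.
\bibitem{dgr} A.~Dunlap, C.~Graham and L.~Ryzhik. Stationary solutions to the stochastic Burgers equation on the line. \emph{Comm. Math. Phys.}, 382:875--949, 2021.
\bibitem{go} L.~Giacomelli and F.~Otto. New bounds for the Kuramoto--Sivashinsky equation. \emph{Comm. Pure Appl. Math.}, 58:297--318, 2005.
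\bibitem{gjo} M.~Goldman, M.~Josien and F.~Otto. New bounds for the inhomogenous Burgers and the Kuramoto--Sivashinsky equations. \emph{Comm. Partial Differential Equations}, 40:2237--2265, 2015.
\bibitem{gf} D.~Goluskin and G.~Fantuzzi. Bounds on mean energy in the Kuramoto--Sivashinsky equation computed using semidefinite programming. \emph{Nonlinearity}, 32:1705--1730, 2019.
\bibitem{ikx} B.~Ingimarson, I.~Kukavica and Q.~Xu. An $L^{5/6}$ bound for the periodic Kuramoto--Sivashinsky equation. arXiv:2611.04134, 2026.
\bibitem{kvk} N.~V. Konev, F.~A. Vyazanitsyn and I.~A. Knyazev. Existence and spectral instability of steady rolls in the Nikolaevskiy equation: a computer-assisted study. arXiv:2610.39611, 2026.
\bibitem{lkqz} Z.~Li, Q.~Ke, Z.~Qiu and X.-Y. Zhang. Polylogarithmic velocity bounds and multiscale stability estimates for the Kuramoto--Sivashinsky equation on the real line. arXiv:2612.32945, 2026.
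\bibitem{mc} P.~C. Matthews and S.~M. Cox. One-dimensional pattern formation with Galilean invariance near a stationary bifurcation. \emph{Phys. Rev. E}, 62:R1473, 2000.
\bibitem{mp} E.~Mitidieri and S.~I. Pohozaev. A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. \emph{Proc. Steklov Inst. Math.}, 234, 2001.
\bibitem{otto} F.~Otto. Optimal bounds on the Kuramoto--Sivashinsky equation. \emph{J. Funct. Anal.}, 257:2188--2245, 2009.
\bibitem{tanaka04} D.~Tanaka. Chemical turbulence equivalent to Nikolavskii turbulence. \emph{Phys. Rev. E}, 70:015202, 2004.
\bibitem{tanaka05} D.~Tanaka. Critical exponents of Nikolaevskii turbulence. arXiv:nlin/0412012, 2004.
\bibitem{tartar} L.~Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV}, 136--212. Pitman, 1979.
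\bibitem{tt} M.~I. Tribelsky and K.~Tsuboi. New scenario for transition to turbulence? \emph{Phys. Rev. Lett.}, 76:1631, 1996.
\bibitem{tv} M.~I. Tribelsky and M.~G. Velarde. Short-wavelength instability in systems with slow long-wavelength dynamics. \emph{Phys. Rev. E}, 54:4973, 1996.
\bibitem{wittenberg} R.~W. Wittenberg. Optimal parameter-dependent bounds for Kuramoto--Sivashinsky-type equations. \emph{Discrete Contin. Dyn. Syst.}, 34:5325--5357, 2014.
\bibitem{wp} R.~W. Wittenberg and K.-F. Poon. Anomalous scaling on a spatiotemporally chaotic attractor. \emph{Phys. Rev. E}, 79:056225, 2009.
\end{thebibliography}

\end{document}
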